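\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\qed}{{\hfill\rule{4pt}{7pt}}\medskip}
\def\pf{\noindent{\it Proof.} }
\def\Gen{{\rm Gen}}
\def\sig{{\rm sig}}
\def\inv{{\rm inv}}
\def\IDes{{\rm IDes}}
\def\td{{\rm td}}
\def\ctd{{\rm ctd}}
\def\ii{{\rm i}}
\def\T{\mathcal{T}}
\numberwithin{equation}{section}

\begin{document}
\begin{center}
{\bf\large Exterior Peaks of Words and\\[3pt] Degrees in Increasing Trees}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.}
Chen and Fu proved that permutations of $[n]$ with $k$ exterior peaks are equinumerous with increasing trees on $[n]$ having $2k+1$ vertices of even degree. We extend this theorem to the permutations of an arbitrary multiset, by a bijection that also records the descent set of every restriction to the smallest letters. We show that our rule for repeated labels in a tree is forced, and we deduce a $q$-analogue and a refinement by inverse descent sets. We then determine all the degree statistics for which a theorem of this kind holds. The sum $\sum_v f(\deg v)$ over the vertices of an increasing tree is equidistributed with a permutation statistic that a finite automaton computes from consecutive patterns if and only if $f(d)=a+bd+c(-1)^d$ for $d\geq1$. In particular, there is no such theorem for a residue class of degrees modulo any $m\geq3$. The sufficiency rests on a new interpretation of the joint distribution of leaves and vertices of even degree.

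\section{Introduction}

A context-free grammar, in the sense of Chen \cite{Chen}, assigns to each letter of an alphabet a Laurent polynomial in the letters. Its formal derivative $D$ is the derivation extending this assignment. The series
\[
\Gen(w,t)=\sum_{n\geq0}D^n(w)\frac{t^n}{n!}
\]
is additive and multiplicative in $w$, and its derivative in $t$ is $\Gen(D(w),t)$.

Let $\T_n$ be the set of increasing trees on $[n]$, that is, rooted trees on $\{0,1,\ldots,n\}$ in which each child is larger than its parent. The degree of a vertex is the number of its children. Dumont \cite{Dumont} observed that the grammar $x_i\rightarrow x_0x_{i+1}$ generates these trees with $x_i$ marking the vertices of degree $i$. Two of its specializations also generate the set $S_n$ of permutations of $[n]$. Identifying all positive degrees gives the Eulerian grammar, so the number of leaves is distributed as one plus the number of descents. Identifying degrees of the same parity gives
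\[
x\rightarrow xy,\qquad y\rightarrow x^2 .
\]
Chen and Fu \cite{CF} and Ma \cite{Ma} found that this grammar counts exterior peaks, also called left peaks. These are the indices $i\in[n-1]$ with $\sigma_{i-1}<\sigma_i>\sigma_{i+1}$, where $\sigma_0=0$. In this way Chen and Fu \cite[Theorem 5.1]{CF} obtained
\begin{multline}\label{eq:CF}
\#\{\sigma\in S_n\text{ with $k$ exterior peaks}\}\\
=\#\{T\in\T_n\text{ with $2k+1$ vertices of even degree}\}.
\end{multline}
They also gave a bijective proof, which extends the bijection of Kuznetsov, Pak and Postnikov \cite{KPP} between alternating permutations and even trees.

Later, Chen and Fu \cite{CF2} built bijections by successive insertions and matched up-down runs with nonroot vertices of even degree; see also \cite{Survey}. Lin and Ma \cite{LM} split the vertices of even degree by the parity of their levels. By a theorem of Dumont \cite{Dumont79}, this corresponds to splitting the peaks by the parity of their values; see \cite{LLY}. Lin, Wen and Yan \cite{LWY} obtained refinements for even trees. As for multisets, Lin, Ma, Ma and Zhou \cite{LMMZ} introduced weakly increasing trees, and related the ascents of multiset permutations to the internal vertices in a subclass of these trees. That subclass does not extend \eqref{eq:CF}, as we shall see.

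We settle two questions raised by \eqref{eq:CF}. Does it extend to all multisets? And which functions of the degrees can take the place of parity?

Section 2 attaches a sequence of signs to each word and to each plane tree, and shows that insertions act on the two sequences in the same way. Section 3 extends \eqref{eq:CF} to every multiset (Theorem \ref{thm:main}), and Section 4 derives two refinements for ordinary permutations (Theorem \ref{thm:q}). In Section 5, we express the joint distribution of leaves and vertices of even degree through consecutive patterns of length at most four (Theorem \ref{thm:leaves}). Section 6 shows that no further degree statistic has such a description (Theorem \ref{thm:class}).

\section{Signatures of Words and Trees}

In this section, we set up a labeling by the signs $+$ and $-$, which we identify with $1$ and $-1$. Fix a sign $\varepsilon(m)$ for each positive integer $m$, and put $\varepsilon(0)=-$. These signs tell us how to treat equal letters. The \emph{usual convention} is $\varepsilon(m)=+$ for all $m\geq1$.

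Let $\sigma=\sigma_1\cdots\sigma_n$ be a word of positive integers, and put $\sigma_0=\sigma_{n+1}=0$. For $1\leq i\leq n+1$, the gap $(\sigma_{i-1},\sigma_i)$ is a \emph{rise} if $\sigma_{i-1}<\sigma_i$, or if $\sigma_{i-1}=\sigma_i$ and $\varepsilon(\sigma_i)=+$. Otherwise it is a \emph{fall}. The last gap is always a fall. The \emph{signature} of $\sigma$ is $\sig(\sigma)=u_1\cdots u_n$, where $u_i=+$ if the $i$-th gap is a rise and $u_i=-$ if it is a fall. An index $i\in[n-1]$ is an \emph{exterior peak} if $u_i=+$ and $u_{i+1}=-$. Under the usual convention, the signature encodes the descent set, and an exterior peak is an index with $\sigma_{i-1}\leq\sigma_i>\sigma_{i+1}$.

In a plane tree, we give the root the sign $+$. The children of a vertex get alternating signs from left to right, and the first child has the sign of its parent. Let $v_1,\ldots,v_{n+1}$ be the vertices of a plane tree $T$ in postorder: the subtrees of a vertex are listed from left to right, followed by the vertex itself. Let $u_i$ be the sign of $v_i$. The \emph{signature} of $T$ is $\sig(T)=u_1\cdots u_n$.

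\begin{lem}\label{lem:parity}
Put $u_0=-$. For $1\leq i\leq n+1$, we have
\begin{equation}\label{eq:parity}
(-1)^{\deg v_i}u_i=-u_{i-1}.
\end{equation}
Consequently, if $\sig(T)$ has $k$ factors $+-$, then $T$ has $2k+1$ vertices of even degree.
\end{lem}

\pf If $v_i$ has degree $d\geq1$, then $v_{i-1}$ is its last child, whose sign is $(-1)^{d-1}u_i$. If $v_i$ is a leaf, move from $v_i$ towards the root as long as the current vertex is a first child. The sign does not change. If we reach the root, then $i=1$ and $u_1=+$. Otherwise we stop at a vertex whose adjacent left sibling is $v_{i-1}$, so that $u_{i-1}=-u_i$. This proves \eqref{eq:parity}. Hence the vertices of even degree correspond to the sign changes in the sequence $-,u_1,\ldots,u_n,+$, and there are $2k+1$ of these. \qed

The \emph{sites} of a word are its gaps, ordered from left to right. A fall has \emph{type} $+$ and a rise has type $-$. The insertion of a letter $m$ into a gap $(a,b)$ is \emph{proper} if $(a,m)$ is a rise and $(m,b)$ is a fall.

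The sites of a plane tree are its vertices, in postorder. To insert at $v$ is to attach a new leaf as the last child of $v$, and every such insertion is called proper. The type of $v$ is the sign that this leaf would get, namely $(-1)^{\deg v}$ times the sign of $v$.

Let $u$ be a sequence of $p$ plus signs and $q$ minus signs. For $1\leq j\leq p$, let $I_j^-(u)$ be obtained by inserting a minus directly after the $j$-th plus. The minus signs cut $u$ into $q+1$ possibly empty blocks of plus signs. For $1\leq j\leq q+1$, let $I_j^+(u)$ be obtained by adding a plus to the $j$-th block.

\begin{lem}\label{lem:insert}
A word or plane tree with signature $u$ has $p$ sites of type $-$ and $q+1$ sites of type $+$. A proper insertion at the $j$-th site of type $\eta$ replaces this site by two consecutive sites of opposite types, preserves the types of the other sites, and changes the signature to $I_j^\eta(u)$.
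\end{lem}

\pf The gaps of a word are recorded by $u_1,\ldots,u_n,-$, and a proper insertion replaces one of these signs by $+-$. If it is the $j$-th plus, we get $I_j^-(u)$. If it is the $j$-th minus, a plus is added at the end of the $j$-th block.

In a tree, $v_i$ has type $-u_{i-1}$ by \eqref{eq:parity}, which gives the numbers of sites. A leaf inserted at $v_i$ comes directly before $v_i$ in postorder. It has the former type of $v_i$, while the type of $v_i$ is reversed. No old vertex changes its sign. So in the sequence $-,u_1,\ldots,u_n$, the sign $-u_{i-1}$ is inserted directly after $u_{i-1}$. If $u_{i-1}$ is the $j$-th plus, we get $I_j^-(u)$. If it is the $j$-th minus, a plus is added at the beginning of the $j$-th block. \qed

\section{Permutations of a Multiset}

In this section, we extend \eqref{eq:CF} to any finite multiset $M$ of positive integers.

The \emph{predecessor} of a nonroot vertex of a plane tree is its adjacent left sibling if it has one, and its parent otherwise. A \emph{weakly increasing tree} on $M$ \cite{LMMZ} is a plane tree whose root is labeled $0$ and whose other vertices are labeled by the elements of $M$, each label being at least that of the predecessor. Call a vertex \emph{tied} if it has the same label as its predecessor. The tree is \emph{admissible} if every tied vertex with label $m$ has sign $\varepsilon(m)$. Under the usual convention, this says that only positive vertices may be tied. The admissible trees on $[n]$ are the increasing trees, drawn with children in increasing order.

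For a word or a weakly increasing tree $X$, let $X|_m$ be obtained by deleting all letters or vertices larger than $m$. In a tree, the remaining vertices keep their predecessors and their signs, so admissibility is preserved.

\begin{thm}\label{thm:main}
For every $M$ and every $\varepsilon$, there is a bijection $\Theta$ from the permutations of $M$ to the admissible trees on $M$ such that
\begin{equation}\label{eq:main}
\sig(\sigma|_m)=\sig\bigl(\Theta(\sigma)|_m\bigr)\qquad\text{for all }m.
\end{equation}
In particular, the number of permutations of $M$ with $k$ exterior peaks equals the number of admissible trees on $M$ with $2k+1$ vertices of even degree. For $M=[n]$, condition \eqref{eq:main} determines $\Theta$ uniquely.
\end{thm}

For $M=[n]$, the case $m=n$ of \eqref{eq:main} holds for the bijection of Chen and Fu, as can be read from the proof of \cite[Lemma 5.3]{CF}. The idea of matching insertions on the two sides is that of \cite{CF2}. The encoding of a permutation by the signatures of its restrictions is due to Viennot \cite{Viennot}.

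To deal with repeated letters, we insert the copies of a letter in two rounds. Let $X$ be a word or an admissible tree with all labels less than $m$. Write $\eta=\varepsilon(m)$, and suppose that $X$ has $N$ sites of type $\eta$ and $N'$ sites of type $-\eta$. A \emph{program} consists of a set $B\subseteq[N']$ and nonnegative integers $a_1,\ldots,a_{N+|B|}$. It acts on $X$ as follows.
\begin{enumerate}
\item For each $j\in B$, in increasing order, insert $m$ at the $j$-th site of type $-\eta$.
\item For $j=1,\ldots,N+|B|$, repeat $a_j$ times the insertion of $m$ at the current $j$-th site of type $\eta$.
\end{enumerate}
By Lemma \ref{lem:insert}, a proper insertion at a site of one type does not disturb the numbering of the sites of that type, and it creates one more site of the other type. Hence the first round uses distinct sites of $X$, its insertions are proper, and it leaves $N+|B|$ sites of type $\eta$. The insertions of the second round are proper too. Indeed, in a word with letters at most $m$, a fall $(a,b)$ has $b<m$ when $\eta=+$, and a rise $(a,b)$ has $a<m$ when $\eta=-$.

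\begin{lem}\label{lem:program}
Every word, or admissible tree, $X'$ with labels at most $m$ and $X'|_{m-1}=X$ arises from exactly one program, and every program produces such an $X'$.
\end{lem}

\pf Each index $j$ of the second round belongs to one site of $X$. This is either a site of type $\eta$ or a site selected by $B$, and each of these sites owns exactly one index.

A word $X'$ is specified by the number of copies of $m$ in each gap of $X$. A gap of type $\eta$ receives $a_j$ copies, a selected gap receives $1+a_j$ copies, and the other gaps receive none. Each specification therefore occurs once.

A weakly increasing tree $X'$ is specified by a plane forest with all labels $m$ at each vertex $v$ of $X$, attached to the right of the children of $v$. The sign of the first root of this forest is the type of $v$. This root is not tied, and all other vertices of the forest are tied. So $X'$ is admissible if and only if no new vertex of sign $\eta$ has a right sibling and no new vertex of sign $-\eta$ has a child. If $v$ has type $\eta$, this means that the forest is a path with $a\geq0$ vertices. If $v$ has type $-\eta$, it means that the forest is empty, or is a single vertex followed by a path with $a\geq0$ vertices.

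Now the first round attaches one leaf to each selected vertex and changes the type of that vertex to $\eta$. In the second round, each new leaf takes over as the $j$-th site of type $\eta$, so the $a_j$ insertions build a path. Thus the programs produce exactly the forests listed above, once each. \qed

\noindent{\it Proof of Theorem \ref{thm:main}.}
Send the empty word to the tree with one vertex. Let $\sigma$ have largest letter $m$, and suppose by induction that $\Theta(\sigma|_{m-1})$ has been defined and has the same signature as $\sigma|_{m-1}$. By Lemma \ref{lem:insert}, this word and this tree have the same programs. Define $\Theta(\sigma)$ by applying to the tree the program that produces $\sigma$ from $\sigma|_{m-1}$. On both sides, $|B|+\sum a_j$ copies of $m$ are inserted, and the signature undergoes the same operations $I_j^\pm$. This gives \eqref{eq:main}, and $\Theta$ is a bijection by Lemma \ref{lem:program}. The assertion about peaks follows from Lemma \ref{lem:parity}.

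Finally, $u$ and $I_j^\eta(u)$ determine both $\eta$ and $j$: we can see which sign was added, and which of the possibly empty blocks of that sign has grown. So an increasing tree is determined by the signatures of its restrictions, and uniqueness follows. \qed

For example, take the usual convention and $\sigma=3122133$. We write the subtrees of a vertex in parentheses after its label.
\[
\begin{array}{c|c|c|l|l|l}
m&B&(a_j)&\sigma|_m&\Theta(\sigma)|_m&\text{signature}\\ \hline
1&\emptyset&(2)&11&0(1(1))&{+}{+}\\
2&\{2\}&(1,0)&1221&0(1(1(2)),2)&{+}{+}{+}{-}\\
3&\{1\}&(0,0,2)&3122133&0(1(1(2,3)),2,3(3))&{+}{-}{+}{+}{-}{+}{+}
\end{array}
\]
The word has two exterior peaks, and the tree has five vertices of even degree.

Some rule for ties is necessary. The multiset $\{1,1,1,1\}$ has one permutation, with at most one exterior peak, but it has fourteen weakly increasing trees. The subclass used for multiset permutations in \cite{LMMZ}, in which each child is larger than its parent, contains only the star, which has five vertices of even degree.

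In fact, our rule is the only one that depends just on the place of a vertex and is compatible with descents. Define the \emph{position} of a nonroot vertex $v$ to be the sequence of signs $s_1\cdots s_h$ along the chain of predecessors from the first child of the root to $v$. We have $s_1=+$. A repeated sign is a step to the first child and a change of sign is a step to the next sibling, so the position encodes the place of $v$.

\begin{prop}
Let $\mathcal R$ be a set of positions of length at least two. Suppose that for all $M$ and $k$, the number of permutations of $M$ with $k$ descents equals the number of weakly increasing trees on $M$ that have $k$ negative vertices and all tied vertices at positions in $\mathcal R$. Then $\mathcal R$ is the set $\mathcal R_0$ of positions of length at least two that end with $+$.
\end{prop}

\pf By Theorem \ref{thm:main} with the usual convention, $\mathcal R_0$ has the stated property. Let $\delta$ be the difference of the indicator functions of $\mathcal R$ and $\mathcal R_0$. Let $n\geq2$, and assume that $\delta$ vanishes on positions of length less than $n$. For $|M|=n$, the two counts can differ only through trees containing a position $s$ of length $n$. Such a tree is a single chain of predecessors, determined by $s$, and it has exactly one weakly increasing labeling by $M$.

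Given $E\subseteq\{2,\ldots,n-1\}$, choose $M$ so that the ties in the chain occur exactly at the places $E\cup\{n\}$. We obtain $\sum\delta(s)=0$, summed over the positions $s$ of length $n$ with $k$ minus signs and $s_i=+$ for $i\in E$. By inclusion-exclusion, the same holds when $s_2,\ldots,s_{n-1}$ are prescribed. Then $k$ determines $s_n$, and so $\delta(s)=0$ for each $s$. \qed

Theorem \ref{thm:main} does not contain the refinement of \cite{Dumont79,LM}, and no bijection preserving signatures can do so. That refinement matches the permutations $1324$, $2314$, $3124$ and $3214$, which have one peak of odd value and none of even value, with the trees in $\T_4$ having three vertices of even degree, all on even levels. These permutations have signatures ending with $+$, but the signature of the tree $0(1(3),2(4))$ ends with $-$.

\section{Inversions and Inverse Descents}

In this section, we adopt the usual convention and return to $S_n$. Let $\inv(\sigma)$ be the number of inversions of $\sigma$, and let $\IDes(\sigma)$ be the descent set of $\sigma^{-1}$. Put $(q)_n=(1-q)\cdots(1-q^n)$.

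A nonroot vertex $v$ is the predecessor of at most two vertices, its first child and its next sibling. They have opposite signs, and we denote them by $v^-$ and $v^+$ accordingly. Writing $\ell(v)$ for the label of $v$, define the word
\begin{equation}\label{eq:rho}
\rho(v)=\rho(v^-)\,\ell(v)\,\rho(v^+),
\end{equation}
where a missing vertex gives the empty word. Let $\rho(T)$ be the word of the first child of the root. The length $h(v)$ of $\rho(v)$ is the total size of the subtrees rooted at $v$ and at its right siblings.

\begin{thm}\label{thm:q}
Let $u$ be a sequence of $n\geq1$ signs.
\begin{enumerate}
\item[\rm(i)] For $J\subseteq[n-1]$, there are as many $\sigma\in S_n$ with $\sig(\sigma)=u$ and $\IDes(\sigma)=J$ as there are $T\in\T_n$ with $\sig(T)=u$ and $\IDes(\rho(T))=J$.
\item[\rm(ii)] We have
\begin{equation}\label{eq:hook}
\sum_{\substack{\sigma\in S_n\\ \sig(\sigma)=u}}q^{\inv(\sigma)}
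=\sum_{P}(q)_n\,\frac{\prod_{v\ {\rm negative}}q^{h(v)}}{\prod_{v}(1-q^{h(v)})}
=\sum_{\substack{T\in\T_n\\ \sig(T)=u}}q^{\inv(\rho(T))},
\end{equation}
where $P$ ranges over the unlabeled plane trees with signature $u$, and $v$ over the nonroot vertices of $P$.
\end{enumerate}
\end{thm}

\pf A labeled plane tree is admissible exactly when $\ell(v)$ is the leftmost minimum in each factorization \eqref{eq:rho}. Repeated factorization at the leftmost minimum shows that $\rho$ is a bijection from the admissible trees on $M$ to the permutations of $M$.

Let $M=\{1^{p_1},\ldots,r^{p_r}\}$. Standardization, with equal letters numbered from left to right, maps the permutations of $M$ bijectively onto the permutations in $S_n$ with $\IDes\subseteq\{p_1,p_1+p_2,\ldots,p_1+\cdots+p_{r-1}\}$. It preserves the signature of a word. It also preserves the place of the leftmost minimum in each factor, and hence the shape of the tree given by $\rho^{-1}$. So Theorem \ref{thm:main} yields (i) with both conditions $\IDes=J$ replaced by $\IDes\subseteq J$. Inclusion-exclusion gives (i).

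Give a word or a tree the weight $q^{\sum(m-1)}$, where $m$ ranges over its positive labels. Let $J$ be the set of proper partial sums of a composition $(n_1,\ldots,n_r)$ of $n$. The words of length $n$ with descent set contained in $J$ have total weight $1/\prod(q)_{n_i}$. The permutations in $S_n$ with this property have inversion enumerator $(q)_n/\prod(q)_{n_i}$. By inclusion-exclusion, the left side of \eqref{eq:hook} is $(q)_n$ times the weight of all words with signature $u$. By Theorem \ref{thm:main}, we may replace these words by admissible trees.

An admissible labeling of $P$ is specified by the differences between each label and that of the predecessor, where we subtract one more at the first child of the root. These differences are arbitrary nonnegative integers at positive vertices and arbitrary positive integers at negative vertices. The difference at $v$ contributes to $h(v)$ labels. This proves the first equality.

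Lastly, by \eqref{eq:rho}, the increasing trees of shape $P$ contribute to the right side the product over $v$ of
\[
q^{h(v^-)}\frac{(q)_{h(v)-1}}{(q)_{h(v^-)}(q)_{h(v^+)}}.
\]
This product telescopes to the term of $P$ in \eqref{eq:hook}. \qed

The last step is a case of the $q$-hook length formula of Bj\"orner and Wachs \cite{BW}. Summing over the signatures with $k$ factors $+-$, we get two refinements of \eqref{eq:CF}. For example, the three plane trees with signature ${+}{-}{+}{-}$ contribute $q^4$, $q^2+q^3+q^4$ and $q^5$, and the sum enumerates $2143$, $3142$, $3241$, $4132$ and $4231$ by inversions.

\section{Leaves and Vertices of Even Degree}

In this section, we count leaves and vertices of even degree together. For $T\in\T_n$ with $n\geq1$, let $l(T)$ be the number of leaves, and let $e(T)$ be the number of nonroot vertices of positive even degree.

Call a triple of distinct numbers \emph{cyclically increasing} if its pattern is $123$, $231$ or $312$. Let $\sigma\in S_n$ and $\sigma_0=0$. An index $i\in[n-1]$ is a \emph{twisted descent} if $i$ is even and $\sigma_{i-1}\sigma_i\sigma_{i+1}$ is cyclically increasing, or $i$ is odd and this triple is not cyclically increasing. A twisted descent $i$ is \emph{crossed} if $i\leq n-2$ and exactly one of $\sigma_{i+1},\sigma_{i+2}$ has its value between $\sigma_{i-1}$ and $\sigma_i$. Let $\td(\sigma)$ and $\ctd(\sigma)$ count the twisted descents and the crossed ones. For $n=3$, we have
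\[
\begin{array}{c|cccccc}
\sigma&123&132&213&231&312&321\\ \hline
(\td+1,\ctd)&(2,0)&(1,0)&(2,1)&(2,0)&(3,0)&(2,0)
\end{array}
\]

\begin{thm}\label{thm:leaves}
For $n\geq1$, the pair $(\td+1,\ctd)$ on $S_n$ has the same distribution as the pair $(l,e)$ on $\T_n$.
\end{thm}

The relation between orientations of consecutive triples and descents is due to Ramassamy \cite{Ram}, and the change of variables below goes back to Stanley \cite{Stanley}; see also \cite{AJR}. The crossing condition was suggested by the interlaced doubloons of Foata and Han \cite{FH}.

We begin with the trees. Put
\[
\Delta=x^2+y^2-2xz,\qquad C=\cosh\frac{t\sqrt\Delta}{2},\qquad H=\frac1{\sqrt\Delta}\sinh\frac{t\sqrt\Delta}{2}.
\]

\begin{lem}\label{lem:treegf}
We have
\begin{equation}\label{eq:treegf}
\sum_{n\geq1}\frac{t^n}{n!}\sum_{T\in\T_n}x^{l(T)}y^{n-l(T)-e(T)}z^{e(T)}=\frac{2xH}{C-(x+y)H}.
\end{equation}
\end{lem}

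\pf Label the root by $w$. Label any other vertex by $x$, $y$ or $z$ according as its degree is zero, odd, or positive and even. Attaching a new leaf corresponds to the grammar
\[
G\colon\quad w\rightarrow wx,\quad x\rightarrow xy,\quad y\rightarrow xz,\quad z\rightarrow xy.
\]
So the left side $V$ of \eqref{eq:treegf} satisfies $\Gen(w,t)=w(1+V)$. Since $D$ annihilates $x-z$, $(y+z)/w$ and $(y-z)w$, we find that
\[
\Gen(x,t)=x-z+\frac{y+z}{2}(1+V)-\frac{y-z}{2(1+V)}.
\]
Now $D(w)=wx$ gives
\[
V'=(1+V)\Gen(x,t)=x+(x+y)V+\frac{y+z}{2}V^2,\qquad V(0)=0.
\]
Using $H'=C/2$, $C'=\Delta H/2$ and $C^2-\Delta H^2=1$, one checks that the right side of \eqref{eq:treegf} solves this equation, both sides being $x/(C-(x+y)H)^2$. \qed

\noindent{\it Proof of Theorem \ref{thm:leaves}.}
Let $Z_0=0$, and let $Z_1,Z_2,\ldots$ be independent and uniform on $[0,1)$, viewed as a circle. The pattern $\sigma$ of $Z_1\cdots Z_n$ is uniform on $S_n$. We ignore events of probability zero. The differences $L_i=(Z_i-Z_{i-1})\bmod1$ are independent and uniform, and so are the variables
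\[
Y_i=L_i\quad(i\text{ odd}),\qquad Y_i=1-L_i\quad(i\text{ even}).
\]
The triple $Z_{i-1}Z_iZ_{i+1}$ is cyclically increasing exactly when $L_i+L_{i+1}<1$. Hence $i$ is a twisted descent if and only if $Y_i>Y_{i+1}$. We claim that $i$ is a crossed twisted descent if and only if
\begin{equation}\label{eq:cross}
Y_i+Y_{i+2}-1<Y_{i+1}<\min(Y_i,Y_{i+2}).
\end{equation}
Being crossed means that the chords $Z_{i-1}Z_i$ and $Z_{i+1}Z_{i+2}$ intersect. Let $i$ be an odd twisted descent, and rotate the circle so that $Z_{i-1}=0$. Then $Z_i=Y_i$ and $Z_{i+1}=Y_i-Y_{i+1}\in(0,Y_i)$. The chords intersect exactly when $Y_i<Y_i-Y_{i+1}+Y_{i+2}<1$, which gives \eqref{eq:cross}. The case of even $i$ follows by reflecting the circle. This replaces each $L_j$ by $1-L_j$, reverses orientations and preserves intersections.

In particular, if $i$ is crossed, then $i+1$ is not a twisted descent. Given $Y_i=r$ and $Y_{i+2}=s$, the probability of \eqref{eq:cross} is
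\[
K(r,s)=\min(r,s)-\max(r+s-1,0)=\min(r,s,1-r,1-s).
\]

Label $i\in[n-1]$ by $x$ if it is a twisted descent, by $z$ if $i-1$ is a crossed twisted descent, and by $y$ otherwise. The product of the labels is $W_n=x^{\td}y^{n-1-\td-\ctd}z^{\ctd}$. Let $g_n(s)$ be the expectation of $W_n$ given $Y_n=s$. Then $g_1=1$, and with $g_0=0$ we have for $n\geq2$,
\[
g_n(s)=y\int_0^sg_{n-1}(r)\,dr+x\int_s^1g_{n-1}(r)\,dr+x(z-y)\int_0^1K(r,s)g_{n-2}(r)\,dr.
\]
Here the third term changes the last two labels from $xy$ to $xz$ when $n-2$ is crossed. Each $g_n$ is a polynomial. Define the formal power series
\[
g(s)=\sum_{n\geq1}g_n(s)t^n,\qquad k(s)=\int_0^1K(r,s)g(r)\,dr,\qquad A=\int_0^1g(s)\,ds.
\]
Then
\begin{equation}\label{eq:g}
g(s)=t+ty\int_0^sg(r)\,dr+tx\int_s^1g(r)\,dr+t^2x(z-y)k(s).
\end{equation}

Let $\alpha(s)=g(s)+g(1-s)$ and $\beta(s)=g(s)-g(1-s)$. From the formulas for $K$, we get $k(s)=k(1-s)$, $k(0)=0$ and $k''=-\alpha$, where primes now refer to $s$. Differentiating \eqref{eq:g} yields
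\[
\beta'=t(y-x)\alpha,\qquad \alpha'=t(y-x)\beta+2t^2x(z-y)k',
\]
and therefore
\[
\alpha''=t^2\bigl((y-x)^2-2x(z-y)\bigr)\alpha=t^2\Delta\alpha.
\]
Since $\alpha$ is symmetric about $1/2$, we have $\alpha(s)=c\cosh\bigl(t\sqrt\Delta\,(s-\frac12)\bigr)$ with $c$ independent of $s$. Thus $\alpha(0)=cC$, and integration gives $tA=cH$. On the other hand, \eqref{eq:g} shows that $\alpha(0)=g(0)+g(1)=2t+(x+y)tA$. Solving for $c$, we obtain
\[
A=\frac{2H}{C-(x+y)H}.
\]
The coefficient of $t^n$ in $A$ is the average of $W_n$ over $S_n$. A comparison of $xA$ with \eqref{eq:treegf} proves the theorem. \qed

\section{The Classification of Degree Statistics}

In this section, we show that Theorem \ref{thm:leaves} accounts for all the degree statistics that can be described by consecutive patterns.

We allow a wide class of descriptions. Fix $r\geq2$ and a finite set $Q$ of states, one of which is initial. Given $\sigma\in S_n$ with $n\geq r$, an automaton reads the patterns $\pi\in S_r$ of the factors $\sigma_i\cdots\sigma_{i+r-1}$, for $i=1,\ldots,n-r+1$. When it reads $\pi$ in state $q$, it outputs a real number $\omega(q,\pi)$ and moves to a state $\nu(q,\pi)$. When it stops in state $q$, it outputs a further real number $\omega_0(q)$. We call the sum of the outputs a \emph{finite-state statistic}. Examples are the numbers of descents and exterior peaks, the number of occurrences of any consecutive pattern at positions in a given residue class, the number of runs with length in a given residue class, and all linear combinations of these.

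For a function $f\colon\{0,1,2,\ldots\}\rightarrow\mathbb R$, let $f(T)=\sum_vf(\deg v)$, summed over all vertices of $T$.

\begin{thm}\label{thm:class}
The following conditions on $f$ are equivalent.
\begin{enumerate}
\item[\rm(i)] There is a finite-state statistic whose distribution on $S_n$ is that of $f(T)$ on $\T_n$ for all sufficiently large $n$.
\item[\rm(ii)] There are real numbers $a,b,c$ with $f(d)=a+bd+c(-1)^d$ for all $d\geq1$.
\end{enumerate}
\end{thm}

The necessity of (ii) comes from two analytic lemmas. The first uses the operator method of Ehrenborg, Kitaev and Perry \cite{EKP}.

\begin{lem}\label{lem:mero}
If $s$ is a finite-state statistic and $\theta$ is real, then
\[
\sum_{n\geq r}\frac{t^n}{n!}\sum_{\sigma\in S_n}e^{\ii\theta s(\sigma)}
\]
extends to a meromorphic function on $\mathbb C$.
\end{lem}

\pf Define a bounded operator $\mathcal K$ on $L^2(Q\times[0,1]^{r-1})$ by
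\[
(\mathcal Kg)(q,x_1,\ldots,x_{r-1})=\int_0^1e^{\ii\theta\omega(q,\pi)}\,g\bigl(\nu(q,\pi),x_2,\ldots,x_r\bigr)\,dx_r,
\]
where $\pi$ is the pattern of $x_1\cdots x_r$. Let $g_0(q,\cdot)=e^{\ii\theta\omega_0(q)}$, and let $\Lambda(g)$ be the integral of $g$ over $[0,1]^{r-1}$ at the initial state. Each permutation occupies volume $1/n!$ in $[0,1]^n$, so the coefficient of $t^n$ is $\Lambda(\mathcal K^{n-r+1}g_0)$.

The operator $\mathcal K^{r-1}$ is an integral operator with bounded kernel on a space of finite measure, so it is compact. For a compact operator $\mathcal A$, the analytic Fredholm theorem says that $(I-\zeta\mathcal A)^{-1}$ is meromorphic for $\zeta\in\mathbb C$. Hence
\[
(I-t\mathcal K)^{-1}=(I+t\mathcal K+\cdots+t^{r-2}\mathcal K^{r-2})(I-t^{r-1}\mathcal K^{r-1})^{-1}
\]
is meromorphic, and the lemma follows. \qed

The second lemma is akin to the classical theorems of Malmquist and Rellich on differential equations with meromorphic or entire solutions. Here only the derivative of the solution is assumed to be single-valued.

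\begin{lem}\label{lem:ode}
Let $\varphi(y)=\sum_{d\geq0}w_dy^d/d!$ with $|w_d|=1$ for all $d$, and let $Y(t)$ be the solution of $Y'=\varphi(Y)$ near $0$ with $Y(0)=0$. If $F=Y'$ extends to a meromorphic function on $\mathbb C$, then $w_{d+2}/w_d$ is independent of $d\geq1$.
\end{lem}

\pf The function $\varphi$ is entire, it is not a polynomial, and $|\varphi(y)|\leq e^{|y|}$. Being a primitive of $F$, the function $Y$ continues along every path avoiding the poles of $F$, and every branch satisfies $F=\varphi(Y)$. Consider a path in the $y$-plane that starts at a value $Y(t_*)$ of some branch and avoids the zeros of $\varphi$. Along this path,
\begin{equation}\label{eq:inverse}
F(\tau(y))=\varphi(y),\qquad\text{where}\quad \tau(y)=t_*+\int_{Y(t_*)}^y\frac{d\xi}{\varphi(\xi)}.
\end{equation}
Indeed, $\tau$ is the inverse of $Y$ near the starting point, and the identity persists under continuation. We proceed in three steps.

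\medskip\noindent Step 1: $F$ has a pole.
Otherwise $Y$ is entire and nonconstant. By uniqueness of solutions of $Y'=\varphi(Y)$, it omits every zero of $\varphi$. By Picard's theorem, $\varphi$ has at most one distinct zero. Hadamard's factorization theorem then gives $\varphi(y)=c(y-a)^ke^{\mu y}$, with $k\geq0$ and $\mu\neq0$. As $\varphi(0)\neq0$, there is a ray from $0$ that avoids the zeros of $\varphi$ and on which ${\rm Re}(\mu y)\rightarrow+\infty$. Along this ray $\tau(y)$ has a finite limit, whereas $F(\tau(y))\rightarrow\infty$ by \eqref{eq:inverse}. This is a contradiction.

\medskip\noindent Step 2: every pole of $F$ is simple.
Suppose that $t_0$ is a pole of order $k+1\geq2$, and put $t=t_0+e^\zeta$. A branch of $Y$ becomes a holomorphic function of $\zeta$ in a left half-plane. For some $c\neq0$, we have $Y=ce^{-k\zeta}(1+o(1))$ as ${\rm Re}\,\zeta\rightarrow-\infty$, uniformly for $|{\rm Im}\,\zeta|\leq\pi+1$. Given $y$ of large modulus, choose $\zeta_0$ with $ce^{-k\zeta_0}=y$ and $|{\rm Im}\,\zeta_0|\leq\pi$. On the disc $|\zeta-\zeta_0|\leq1/k$,
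\[
Y/y-1=e^{-k(\zeta-\zeta_0)}-1+o(1),
\]
so $Y$ takes the value $y$ in this disc by Rouch\'e's theorem. At such a point, $|\varphi(y)|=|F(t)|=O(|y|^{(k+1)/k})$. This forces $\varphi$ to be a polynomial, a contradiction.

\medskip\noindent Step 3: the form of $\varphi$.
Continuation around a pole with residue $\kappa$ changes $Y$ to $Y+2\pi\ii\kappa$ and leaves $F$ unchanged. So $2\pi\ii\kappa$ is a period of $\varphi$. Fix a pole $t_0$, with residue $\kappa\neq0$, and write $\varphi(y)=R(e^{y/\kappa})$, where $R$ is holomorphic on $\mathbb C\setminus\{0\}$. The bound $|\varphi(y)|\leq e^{|y|}$ shows that $R$ has polynomial growth at $0$ and at $\infty$, so $R$ is a Laurent polynomial. Near $t_0$, the function $v=e^{Y/\kappa}$ is single-valued and has a simple zero, while $R(v)=F$ has a simple pole. Therefore
\[
R(v)=\sum_{j=-1}^Nc_jv^j,\qquad c_{-1}c_N\neq0.
\]

Suppose that $N\geq2$. Take a ray from a small nonzero value of $v$ to $\infty$ that avoids $0$ and the zeros of $R$, and lift it to the $y$-plane. Along it, $d\tau=\kappa\,dv/(vR(v))$. So $\tau$ has a finite limit $t_1$, and $\tau-t_1\sim-\kappa/(Nc_Nv^N)$. By \eqref{eq:inverse},
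\[
(\tau-t_1)F(\tau)\rightarrow-\kappa/N.
\]
Thus $t_1$ is a pole with residue $-\kappa/N$, and $2\pi\ii\kappa/N$ is a period of $\varphi$. This means that $R(e^{2\pi\ii/N}v)=R(v)$, contrary to $c_{-1}\neq0$.

We conclude that $\varphi$ is a linear combination of $e^{-y/\kappa}$, $1$ and $e^{y/\kappa}$. Hence $w_{d+2}=\kappa^{-2}w_d$ for $d\geq1$. \qed

\noindent{\it Proof of Theorem \ref{thm:class}.}
Assume (i), fix a real $\theta$, and put $w_d=e^{\ii\theta f(d)}$. Removing the root of a tree leaves an unordered set of increasing trees. So, as in \cite{BFS}, the series
\[
Y(t)=\sum_{n\geq0}\frac{t^{n+1}}{(n+1)!}\sum_{T\in\T_n}e^{\ii\theta f(T)}
\]
satisfies $Y'=\varphi(Y)$. By (i), $Y'$ differs by a polynomial from a series of the kind in Lemma \ref{lem:mero}, so it extends meromorphically to $\mathbb C$. By Lemma \ref{lem:ode}, $e^{\ii\theta(f(d+2)-f(d))}$ is independent of $d\geq1$. As $\theta$ is arbitrary, $f(d+2)-f(d)$ is a constant $2b$ for $d\geq1$. This gives (ii).

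Conversely, assume (ii). Let $T\in\T_n$ with $n\geq1$, and write $l=l(T)$ and $e=e(T)$. There are $n-l-e$ nonroot vertices of odd degree. The degrees sum to $n$, so the degree of the root has the parity of $l+e$. It follows that
\[
f(T)=a(n+1)+bn+c\bigl(2l+2e-n+(-1)^{l+e}\bigr)+\bigl(f(0)-a-c\bigr)l.
\]
By Theorem \ref{thm:leaves}, the substitution $l=\td+1$, $e=\ctd$ gives a statistic on $S_n$ with the same distribution. It is finite-state with $r=4$. Indeed, the first pattern also determines that of $\sigma_0\cdots\sigma_4$, and the automaton need only remember whether it has started, the parity of its position, and the parity of the current value of $\td+\ctd$. \qed

If $f$ is an indicator function, then (ii) forces $b=0$, and we obtain the following.

\begin{cor}
The number of vertices with degree in a set $A$ is equidistributed with a finite-state statistic for all large $n$ if and only if $A$ is a union of some of the sets $\{0\}$, $\{1,3,5,\ldots\}$ and $\{2,4,6,\ldots\}$. In particular, this fails for every residue class modulo $m\geq3$.
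\end{cor}

One may ask the narrower question in which only linear combinations of consecutive pattern counts are allowed, with corrections at the two ends. Condition (ii) is still necessary. It is sufficient when $c=0$, by the Eulerian case, and when $f(0)=a+c$, by \eqref{eq:CF}. We have not decided whether the memory of the automaton can be dispensed with in the other cases.

\end{document}
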